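\documentclass[twoside]{article}

\usepackage[margin=2cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\vnten}{\mathbin{\overline\otimes}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\large
\title{A Note on Lyapunov's Condition for Conditional Expectations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $N$ be a subalgebra of a II$_1$ factor $M$, with conditional expectation
$E_N$.  The extreme point approach to Kadison's carpenter problem needs $E_N$ to
have non-zero kernel on every non-zero corner $pMp$.  This holds for certain
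masas in free group factors, and it has been an open question whether it follows
from $N$ having uniform infinite index.  We show that it does not.  If $N$
contains a non-trivial central sequence of $M$, then for each $0<t<1/2$ there is
a projection $p$ of trace $t$ with $pNp$ dense in $pMp$.  This covers the Cartan
masa of the hyperfinite factor, and also irreducible subfactors of infinite
index.  For masas the bound $1/2$ cannot be increased.  The same method shows that a
factor with property $\Gamma$ is the closed sum of three masas, whereas two never suffice.
\end{abstract}

\section{Introduction}

A von Neumann subalgebra $N$ of a II$_1$ factor $M$ has the \emph{carpenter
property} if each $a\in N$ with $0\leq a\leq 1$ equals $E_N(e)$ for some
projection $e\in M$.  Here $E_N$ is the trace-preserving conditional expectation.
The problem of establishing this for maximal abelian subalgebras (masas) goes back to
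Kadison, \cite{kad}.

There is a natural line of attack, modelled on Lindenstrauss's proof of the
Lyapunov convexity theorem, \cite{lin}, and on its operator algebraic forms, due
to Akemann and Anderson, \cite{AA}.  The set
\[ C(a) = \{ x\in M : 0\leq x\leq 1,\ E_N(x)=a \} \]
is non-empty, convex and weak$^*$ compact, so it has extreme points.  These are
projections provided that
\begin{equation}\tag{L}
pMp \cap \ker E_N \neq \{0\} \quad\text{for every non-zero projection } p\in M.
\end{equation}
We shall call (L) \emph{Lyapunov's condition}.  Dykema, Fang, Hadwin and Smith
took this route in \cite{DFHS} to treat the generator and radial masas in free
group factors.  Recently, Bisch and C\'aceres, \cite{BC}, obtained the carpenter
property, by other means, for all subfactors of \emph{uniform infinite index}.  This
class includes every irreducible subfactor of infinite index.  They
leave open, in \cite[Remark~8.2]{BC}, whether uniform infinite index implies
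the condition which the extreme point argument requires.

Counting dimensions suggests that it should.  If the expectation of
$\mathbb M_n$ onto its diagonal is injective on $p\mathbb M_n p$, then $p$ has
rank at most $\sqrt n$, and so normalised trace at most $n^{-1/2}$.  One would
thus expect (L) to hold at least for the diagonal masa of the hyperfinite II$_1$
factor $R$.

We shall answer the question in the negative.  Our main result,
Theorem~\ref{main}, says that if $N$ contains a non-trivial central
sequence of $M$, then there are projections $p$, of any prescribed trace in $(0,1/2)$,
for which the compression $pNp$ is dense in $pMp$.  So (L) fails for the
diagonal masa of $R$, and for some irreducible subfactors of $R$ of infinite index.
Moreover, some of the sets $C(a)$ then have extreme points which are not
projections, so that no reformulation of (L) can force all extreme points to be projections.
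In the last section we show that three conjugates of $N$ already have dense sum.
For the diagonal masa this can be done in the norm topology of the CAR algebra,
which gives an example where $pNp$ is weak$^*$ dense and $E_N(p)$ is a scalar.

The nearest earlier results which we know of are those of Ge and Popa, \cite{GP},
on factors which are spanned by \emph{products} of two small subalgebras.  They
also exploit central sequences.  Here no products are allowed.  Instead, we
perturb by a small rotation, arranged so that its first order effect
vanishes, and then rescale the second order term.  A device of this kind is
familiar from the ``perturbative gadgets'' of \cite{KKR}, although we need no
result from that theory.

Throughout, $M$ is a II$_1$ factor with separable predual and trace $\tau$, and
$\|x\|_2=\tau(x^*x)^{1/2}$.  Subalgebras are unital.  In a II$_1$ factor, density
refers to $\|\cdot\|_2$ unless we say otherwise.  Our general reference is \cite{SS}.

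\section{Extreme points and central sequences}

Fix a von Neumann subalgebra $N\subseteq M$.  The following records how (L) is
related to compressions and to extreme points.  The first part is the standard
argument from \cite{lin,AA,DFHS}.

\begin{lemma}\label{extreme}
If \emph{(L)} holds, then every extreme point of every $C(a)$ is a projection.

On the other hand, let $p\in M$ be a non-zero projection with $pNp$ dense in $pMp$.
Then $E_N$ is injective on $pMp$, and for $0<\lambda<1$, the element $\lambda p$ is
an extreme point of $C(\lambda E_N(p))$.
\end{lemma}
\begin{proof}
Assume (L), and let $x\in C(a)$ not be a projection.  For some $\epsilon>0$, the
spectral projection $f$ of $x$ for the interval $[\epsilon,1-\epsilon]$ is
non-zero.  As $fMf\cap\ker E_N$ is closed under adjoints, it contains a
self-adjoint $y$ with $0<\|y\|\leq\epsilon$.  Then $x\pm y\in C(a)$, and so $x$ is
not extreme.

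Now let $pNp$ be dense in $pMp$.  If $x\in pMp$ and $E_N(x)=0$, then
\[ \tau(x\,pbp) = \tau(xb) = \tau(E_N(x)b) = 0 \qquad (b\in N), \]
so that $x=0$.  Finally, suppose that $2\lambda p = x+y$ with
$x,y\in C(\lambda E_N(p))$.  Then $0\leq x\leq 2\lambda p$, so $x\in pMp$.  As
$E_N(x)=E_N(\lambda p)$, we get $x=\lambda p=y$.
\end{proof}

Let $\omega$ be a free ultrafilter on $\mathbb N$.  The tracial ultrapower $M^\omega$ is a
II$_1$ factor which contains both $M$ and $N^\omega$, and we again write $\tau$
for its trace.  Projections and unitaries in an ultrapower lift to sequences of
projections and unitaries, respectively; see \cite[Appendix~A]{SS}.

We say that $N$ \emph{contains a non-trivial central sequence of} $M$ if
$M'\cap N^\omega\neq\C1$.  In this case there is a projection $P\in M'\cap N^\omega$
with $0<\tau(P)<1$.  The functional $x\mapsto\tau(xP)$ is a trace on
the factor $M$, and hence
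\begin{equation}\label{eq:indep}
\tau(xP) = \tau(x)\tau(P) \qquad (x\in M).
\end{equation}
It follows that $N$ is diffuse.  Indeed, were $f$ a minimal projection of $N$,
then $fN^\omega f=\C f$, so that $fP$ would be $0$ or $f$, contrary to (\ref{eq:indep}).

We shall also need to lift partial isometries.  For projections $q,z\in M$ with
$\tau(q)\leq\tau(z)$, set
\[ V(q,z) = \{ v\in M : v^*v=q,\ zv=v \}. \]
This is a non-empty $\|\cdot\|_2$-closed subset of the unit ball of $M$, and so is
a complete metric space.

\begin{lemma}\label{lift}
Let $v\in M^\omega$ satisfy $v^*v=q$ and $zv=v$.  Then $v$ is represented by a
sequence in $V(q,z)$.
\end{lemma}
\begin{proof}
Represent $v$ by a bounded sequence $(y_k)$ with $y_k=zy_kq$.  As $M$ is a finite
factor and $\tau(q)\leq\tau(z)$, the partial isometry in the polar decomposition of
$y_k$ extends to some $v_k\in V(q,z)$, with $y_k=v_k|y_k|$.  Then
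\[ \|v_k-y_k\|_2 = \big\| q-|y_k| \big\|_2 \leq \|q-y_k^*y_k\|_2, \]
and the right-hand side tends to $0$ along $\omega$.
\end{proof}

\section{Dense compressions}

\begin{theorem}\label{main}
Suppose that $N$ contains a non-trivial central sequence of $M$, and let $0<t<1/2$.
There is a projection $p\in M$ with $\tau(p)=t$ such that $pNp$ is dense in $pMp$.
In particular, $E_N$ is injective on $pMp$, condition \emph{(L)} fails, and
$C(\frac12E_N(p))$ has an extreme point which is not a projection.
\end{theorem}
\begin{proof}
Fix a projection $P\in M'\cap N^\omega$ with $c=\tau(P)\in(0,1)$, and represent it by
a sequence of projections $(P_k)$ in $N$.  As $N$ is diffuse, there are projections
$z_1,z_2\in N$ of trace $1/2$ with $z_1+z_2=1$.  Pick a projection $q\in M$ of
trace $t$, and consider the complete metric space $X=V(q,z_1)\times V(q,z_2)$.
For $\mathbf v=(v_1,v_2)\in X$, define a linear map
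\[ T_{\mathbf v}:N\rightarrow qMq; \qquad a\mapsto v_1^*av_1 - v_2^*av_2. \]
We shall show that $T_{\mathbf v}$ has dense range for generic $\mathbf v$.

Set $\delta=\min(c,1-c)(1/2-t)$, and let $\mc E$ be a countable dense subset of the
set of projections $e\leq q$ in $M$ with $\tau(e)\leq\delta$.  Every projection in
$qMq$ is a finite sum of projections of trace at most $\delta$, so the linear span
of $\mc E$ is dense in $qMq$.  For $e\in\mc E$ and $n\geq1$, let
\[ U(e,n) = \big\{ \mathbf v\in X : \|T_{\mathbf v}(a)-e\|_2<1/n
\text{ for some } a\in N \big\}. \]
For contractions $v,w$ we have $\|v^*av-w^*aw\|_2\leq 2\|a\|\|v-w\|_2$, and so
$U(e,n)$ is open.

To see that $U(e,n)$ is dense, fix $(v_1,v_2)\in X$ and $0<\theta<\pi/2$.  The
projections $r_i=z_i-v_iv_i^*$ have trace $1/2-t$.  As $P$ commutes with $M$, we
have projections
\[ f_1=e(1-P), \qquad f_2=eP \]
in $M^\omega$, with $f_1+f_2=e$.  Both have trace at most $\delta$.  By
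(\ref{eq:indep}), the projections $r_1P$ and $r_2(1-P)$ have trace at least
$\delta$.  As $M^\omega$ is a factor, there are thus $w_1,w_2\in M^\omega$ with
\[ w_1^*w_1=f_1, \quad w_1w_1^*\leq r_1P, \qquad
w_2^*w_2=f_2, \quad w_2w_2^*\leq r_2(1-P). \]
Notice that $v_i^*w_i=0$ and $z_iw_i=w_i$.  Now set
\[ \tilde v_i = v_i\big(q-f_i+\cos\theta\, f_i\big) + \sin\theta\, w_i
\qquad (i=1,2). \]
Then $\tilde v_i^*\tilde v_i=q$ and $z_i\tilde v_i=\tilde v_i$, while
$\|\tilde v_i-v_i\|\leq(1-\cos\theta)+\sin\theta\leq2\theta$.

We have $Pf_1=0$ and $Pw_1=w_1$, whereas $Pf_2=f_2$ and $Pw_2=0$.  As $P$ commutes
with $v_1$, $v_2$ and $q$, it follows that
\[ P\tilde v_1 = v_1qP+\sin\theta\,w_1, \qquad
P\tilde v_2 = v_2\big(qP-f_2+\cos\theta\,f_2\big). \]
Multiplying each of these on the left by its adjoint gives
\[ \tilde v_1^*P\tilde v_1 = qP+\sin^2\theta\,f_1, \qquad
\tilde v_2^*P\tilde v_2 = qP-\sin^2\theta\,f_2, \]
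and hence
\begin{equation}\label{eq:key}
\tilde v_1^*P\tilde v_1 - \tilde v_2^*P\tilde v_2 = \sin^2\theta\, e.
\end{equation}
By Lemma~\ref{lift}, the pair $(\tilde v_1,\tilde v_2)$ is represented by a sequence
$\mathbf v_k=(v_{1,k},v_{2,k})$ in $X$.  Then
\[ \lim_{k\rightarrow\omega}
\big\| T_{\mathbf v_k}\big((\sin\theta)^{-2}P_k\big)-e \big\|_2=0, \qquad
\lim_{k\rightarrow\omega}\|v_{i,k}-v_i\|_2\leq2\theta \quad (i=1,2), \]
the first limit being a restatement of (\ref{eq:key}).  So some $\mathbf v_k$ lies
in $U(e,n)$ and has $\|v_{i,k}-v_i\|_2<3\theta$ for $i=1,2$.  As $\theta$ was
arbitrary, $U(e,n)$ is dense.

By the Baire category theorem, some $\mathbf v=(v_1,v_2)$ lies in every $U(e,n)$.
The closure of the range of $T_{\mathbf v}$ is then a subspace containing $\mc E$,
so this range is dense in $qMq$.  Let $v=(v_1+v_2)/\sqrt2$.  As $v_1^*v_2=0$, we
have $v^*v=q$, and so $p=vv^*$ is a projection of trace $t$.  Since
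\[ T_{\mathbf v}(a) = 2v^*\big(z_1az_1-z_2az_2\big)v \qquad (a\in N), \]
the space $v^*Nv$ is dense in $qMq$.  Hence $pNp=v(v^*Nv)v^*$ is dense in $pMp$.
The remaining claims follow from Lemma~\ref{extreme}.
\end{proof}

Let $\mc U=\bigotimes_{n\geq1}\mathbb M_2$ be the CAR algebra, with diagonal
C$^*$-subalgebra $\mc D$.  Their weak closures, in the representation given by the
trace, are the hyperfinite factor $R$ and its Cartan masa $D$.  Recall that $M$ has
\emph{property $\Gamma$} if $M'\cap M^\omega\neq\C1$.

\begin{corollary}\label{examples}
The conclusions of Theorem~\ref{main} hold for:
\begin{enumerate}
\item the Cartan masa $D\subseteq R$;
\item some irreducible subfactor of $R$ of infinite index;
\item some masa in any factor $M$ with property $\Gamma$.
\end{enumerate}
In particular, uniform infinite index does not imply \emph{(L)}.
\end{corollary}
\begin{proof}
For (1), let $P_k$ be a rank-one diagonal projection in the $k$th tensor factor.
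Then $(P_k)$ defines a projection of trace $1/2$ in $R'\cap D^\omega$.

For (2), take an outer action of $\Z$ on a copy $Q$ of $R$.  Then
\[ R\vnten Q \subseteq R\vnten(Q\rtimes\Z) \cong R \]
is irreducible and of infinite index, and the subfactor contains the central
sequence $(P_k\otimes1)$.

For (3), fix a projection $P\in M'\cap M^\omega$ of trace $c\in(0,1)$, and a dense
sequence $(x_j)$ in the unit ball of $M$.  Suppose that we have chosen commuting projections
$e_1,\ldots,e_{k-1}\in M$, and let $B$ be the finite-dimensional algebra which they
generate.  Then $P\in B'\cap M^\omega=(B'\cap M)^\omega$.  By lifting $P$, we find a
projection $e_k\in B'\cap M$ with
\[ |\tau(e_k)-c|<1/k, \qquad \|e_kx_j-x_je_k\|_2<1/k \quad (j\leq k). \]
Any masa which contains all of the $e_k$ satisfies the hypothesis of the theorem.
\end{proof}

For masas, the constant $1/2$ cannot be replaced by a larger one.

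\begin{proposition}
Let $A\subseteq M$ be a masa, and let $p\in M$ be a projection with $\tau(p)>1/2$.
Then $E_A$ is not injective on $pMp$.
\end{proposition}
\begin{proof}
Let $z\in A$ be a projection of trace $1/2$.  Then $f=p\wedge z$ and
$g=p\wedge(1-z)$ have trace at least $\tau(p)-1/2>0$.  As $M$ is a factor, there is
a non-zero $x\in fMg\subseteq pMp$, and $E_A(x)=zE_A(x)(1-z)=0$.
\end{proof}

We do not know what happens for masas when $\tau(p)=1/2$.  Nor do we know
whether (L) can fail for a masa which contains no non-trivial central sequence.

\section{Sums of masas}

The elements $(\sin\theta)^{-2}P_k$ used above are large in norm, and the errors
are controlled only in $\|\cdot\|_2$.  So the proof does not show that $pNp$ is weak$^*$ dense.
For the Cartan masa we can obtain this stronger conclusion by a variant of
(\ref{eq:key}), in which the first order terms of two opposite rotations cancel.

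\begin{lemma}\label{rotate}
Let $e$ and $P$ be commuting projections in a unital C$^*$-algebra, and let $s$
satisfy $ss^*=eP$ and $s^*s=(1-e)(1-P)$.  For real $\theta$, let $g_\theta$ be the
unitary $\exp(\theta(s-s^*))$.  Then
\[ g_\theta Pg_\theta^* + g_{-\theta}Pg_{-\theta}^*
= 2P - 2\sin^2\theta\,(e+P-1). \]
\end{lemma}
\begin{proof}
The elements $e_{11}=eP$, $e_{12}=s$, $e_{21}=s^*$ and $e_{22}=(1-e)(1-P)$ are
matrix units.  We have $P=e_{11}+(1-e)P$.  The second summand is orthogonal to
$e_{11}+e_{22}$, and so commutes with $g_\theta$.  For the first,
\[ g_\theta e_{11}g_\theta^* = e_{11} - \sin^2\theta\,(e_{11}-e_{22})
- \sin\theta\cos\theta\,(e_{12}+e_{21}). \]
Now add the same formula for $-\theta$, and use that $e_{11}-e_{22}=e+P-1$.
\end{proof}

\begin{theorem}\label{car}
There are unitaries $u_1,u_2,u_3\in\mc U$ such that
$u_1\mc Du_1^*+u_2\mc Du_2^*+u_3\mc Du_3^*$ is norm dense in $\mc U$.
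Consequently, there is a projection $p\in R$ with $E_D(p)=\frac13 1$ such that
$pDp$ is weak$^*$ dense in $pRp$.
\end{theorem}
\begin{proof}
Let $\mc E$ be the countable set of projections $(1+\sigma)/2$, where $\sigma\neq1$ is
a finite tensor product of Pauli matrices and identities.  These projections have trace $1/2$ and,
together with $1$, they span a norm dense subspace of $\mc U$.  Give the set of
triples of unitaries in $\mc U$ the norm topology.  For $e\in\mc E$ and $n\geq1$, the
triples for which $e$ has distance less than $1/n$ from $\sum_j u_j\mc Du_j^*$ form
an open set.  By the Baire category theorem, it is enough to show that this set is dense.

Any triple can be approximated by a triple $(u_1,u_2,u_3)$ of unitaries in the
product of the first $m$ tensor factors, where $m$ is so large that $e$ also lies in this
algebra.  Let $P\in\mc D$ be a rank-one diagonal projection in the next tensor factor.
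Then $P$ commutes with $e$ and with each $u_j$.  The projections $eP$ and $(1-e)(1-P)$
have the same rank in $\mathbb M_{2^{m+1}}$, so Lemma~\ref{rotate} applies.  For the triple
\[ \big( g_\theta u_1,\ g_{-\theta}u_2,\ u_3 \big) \qquad (0<\theta<\pi/2), \]
the sum of the three conjugates of $\mc D$ contains $g_\theta Pg_\theta^*$,
$g_{-\theta}Pg_{-\theta}^*$, $P$ and $1$.  It therefore contains $e$.  Letting
$\theta\rightarrow0$ gives the required density.

For the second claim, let $A\subseteq\mathbb M_3(R)$ be the masa of diagonal
matrices with entries in $D$.  Let $v$ be the column with entries
$3^{-1/2}u_j^*$, so that $v^*v=1$.  Then $p=vv^*=\frac13(u_i^*u_j)_{i,j}$ is a
projection with $E_A(p)=\frac13 1$, and
\[ v^*\diag(a_1,a_2,a_3)v = \frac13\sum_{j=1}^3 u_ja_ju_j^*
\qquad (a_1,a_2,a_3\in D). \]
The norm closure of $v^*Av$ thus contains $\mc U$, so $v^*Av$ is weak$^*$ dense in
$R$.  Hence $pAp$ is weak$^*$ dense in $p\mathbb M_3(R)p$.  Finally, there is an
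isomorphism $\mathbb M_3(R)\rightarrow R$ which takes $A$ onto $D$, as any two Cartan
masas of the hyperfinite II$_1$ factor are conjugate by an automorphism, \cite{CFW}.
\end{proof}

For this $p$, the expectation $E_D$ is injective even on $L^1(pRp)$.  By
Lemma~\ref{extreme}, the set $C(a)$ has an extreme point which is not a
projection for each \emph{scalar} $a\in(0,1/3)$.

If we ask only for density in $\|\cdot\|_2$, the argument works in the
generality of the previous section.

\begin{theorem}\label{three}
Suppose that $N$ contains a non-trivial central sequence of $M$.  Then there are
unitaries $u_1,u_2,u_3\in M$ such that $\sum_j u_jNu_j^*$ is dense in $M$.  In
particular, a factor with property $\Gamma$ contains three masas whose sum is dense.
\end{theorem}
\begin{proof}
Let $P$, $(P_k)$ and $c$ be as in the proof of Theorem~\ref{main}.  We first check
that $1$ and the projections of trace $1-c$ span a dense subspace $Y$ of $M$.  If
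$f,f'$ are orthogonal projections of trace $1/m\leq\min(c,1-c)$, then there is a
projection $h$, orthogonal to both, of trace $1-c-1/m$.  So
$f-f'=(f+h)-(f'+h)\in Y$.  Completing $f$ to a partition of unity
$f=f_1,f_2,\ldots,f_m$ by projections of equal trace, we see that
$mf=1+\sum_i(f-f_i)\in Y$.  As this holds for all large $m$, every projection lies in
the closure of $Y$.

The unitary group of $M$ is complete for $\|\cdot\|_2$.  So, as before, it suffices to
show the following: given a projection $e\in M$ of trace $1-c$ and $n\geq 1$, the
open set of triples for which $e$ has distance less than $1/n$ from
$\sum_j u_jNu_j^*$ is dense.  Fix a triple $(u_1,u_2,u_3)$ and $0<\theta<\pi/2$.  By
(\ref{eq:indep}), both $eP$ and $(1-e)(1-P)$ have trace $c(1-c)$, so
Lemma~\ref{rotate} applies in $M^\omega$.  Lift $g_\theta$ to a sequence of
unitaries $(g_k)$ in $M$, and consider the triples $(g_ku_1,g_k^*u_2,u_3)$.  As $P$
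commutes with each $u_j$, the lemma shows that a fixed linear combination of
\[ g_ku_1P_ku_1^*g_k^*, \qquad g_k^*u_2P_ku_2^*g_k, \qquad u_3P_ku_3^*, \qquad 1 \]
converges to $e$ along $\omega$.  Since
$\lim_{k\rightarrow\omega}\|g_k-1\|_2\leq\theta$, and $\theta$ was arbitrary, the
set is dense.  For the final claim, take for $N$ the masa constructed in
Corollary~\ref{examples}(3).
\end{proof}

The number three is the smallest possible.  Indeed, let $A$ and $B$ be masas in
$M$.  If $A=B$, then $A+B$ is certainly not dense.  Otherwise, there are $a\in A$ and $b\in B$ with
$x=ab-ba\neq0$.  Then $E_A(x)=aE_A(b)-E_A(b)a=0$, and likewise $E_B(x)=0$, so that
$x$ is orthogonal to $A+B$.  For comparison, at least $n+1$ masas are needed to span
$\mathbb M_n$ when $n\geq2$.

\end{document}
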